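\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{claim}{Claim}

\begin{document}

\title{\bf\Large Sharp Extensions of the Ning--Peng Theorem for Every Clique Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N_j(G)$ be the number of $j$-cliques in a graph $G$, and put
$d_s=(s+1)N_{s+1}(G)/N_s(G)$. Ning and Peng extended the Erd\H{o}s--Gallai Theorem by
finding a path with at least $d_s+s$ vertices in $G$. We show that the additive term can be
replaced by a factor: if $G$ has clique number $\omega\geq 4$ and $2\leq s<\omega$, then $G$
has cycles of all lengths from $3$ to $\lceil\frac{\omega}{\omega-s}d_s\rceil$. The factor is
best possible, and for $\omega=3$ the best factor is $8/3$. More precisely, we determine the
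supremum of $N_{s+1}/N_s$ over $K_{r+1}$-free graphs without a given path ($s\geq1$) or a
given cycle ($s\geq2$), for all values of the parameters. The proof rests on a structure
theorem for graphs that miss one cycle length. It also shows that a connected, locally
connected graph of order $n$ and minimum degree $\delta$ has cycles of all lengths from $3$
to $\min\{n,2\delta\}$. Finally, we prove an analogue of Newton's inequalities for cliques and
deduce a sharp version of the theorem for trees.

\medskip
\noindent {\bf Keywords:} Clique; Path; Consecutive cycle lengths;
Erd\H{o}s--Gallai Theorem; Locally connected graph
\end{abstract}

\section{The Ning--Peng Theorem and its sharp form}

All graphs are finite and simple. We write $P_l$ and $C_m$ for the path on $l$ vertices and
the cycle on $m$ vertices, $G\vee H$ for the join of $G$ and $H$, and $G_v$ for the subgraph
of $G$ induced by the neighbors of $v$. The Tur\'an graph $T_r(n)$ is the complete
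$r$-partite graph on $n$ vertices whose part sizes differ by at most one. Let $\omega(G)$ be
the clique number of $G$ and $N_j(G)$ the number of its $j$-cliques, with $N_0(G)=1$. For
$1\leq s\leq\omega(G)$, put
\[
d_s(G)=\frac{(s+1)N_{s+1}(G)}{N_s(G)}.
\]
This is the average number of common neighbors of an $s$-clique.

The Erd\H{o}s--Gallai Theorem \cite{EG59} gives a path of length at least $d_1(G)$. Ning and
Peng extended it to larger cliques, and obtained short proofs of two theorems of Luo
\cite{L18} as a consequence.

\begin{thm}[Ning and Peng \cite{NP20}]\label{Thm_NP}
If $1\leq s\leq\omega(G)$, then $G$ has a path with at least $d_s(G)+s$ vertices. If also
$s\geq2$, then $G$ has cycles of all lengths from $3$ to $\lceil d_s(G)\rceil+s$.
\end{thm}

Complete graphs attain these bounds. The recent solution of Kalai's conjecture, presented by
Mubayi and Verstra\"ete \cite{MV26}, upgrades the path in Theorem \ref{Thm_NP} to the $s$th
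power of a path, with the same bound on the number of vertices (see Section \ref{Sec_trees}).
For graphs with no large clique and no long path or cycle, the numbers of edges and cliques
have been bounded in terms of the order of the graph; see \cite{KX24,LK24,FZC24,DNP24}.

Our main result replaces the additive term in Theorem \ref{Thm_NP} by the optimal factor.

\begin{thm}\label{Thm_main}
Let $G$ be a graph with clique number $\omega$, and let $2\leq s<\omega$. Put
\[
L=\frac{\omega}{\omega-s}\,d_s(G)\quad\text{if }\omega\geq4,
\qquad L=\frac83\,d_2(G)\quad\text{if }\omega=3.
\]
Then $G$ has cycles of all lengths from $3$ to $\lceil L\rceil$. In particular, $G$ has a
path with at least $L$ vertices.
\end{thm}

Let $\omega\geq4$. If $d_s(G)+s\leq\omega$, then the path and cycles promised by Theorem
\ref{Thm_NP} are already present in a largest clique. In every other case $L>d_s(G)+s$. The
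gain can be large. For $G=T_\omega(a\omega)$ we have $d_s(G)=(\omega-s)a$, so Theorem
\ref{Thm_NP} gives a path with $(\omega-s)a+s$ vertices, whereas $L=a\omega$ is the order of
$G$. This example also shows that Theorem \ref{Thm_main} is tight. For $\omega=3$, the graph
$K_{a,a,n}$ has no path with more than $4a+1$ vertices, and $d_2(K_{a,a,n})\to3a/2$ as
$n\to\infty$. So the factor $8/3$ cannot be increased either.

Theorem \ref{Thm_main} is a special case of the next result, in which a few large cliques do
not destroy the gain. For an $(s+1)$-clique $K$ of $G$, where $s\geq2$, let $\omega(K)$ be the
size of a largest clique of $G$ containing $K$. Define
\[
\gamma(K)=\frac{\omega(K)}{\omega(K)-s}\quad\text{if }\omega(K)\geq4,
\qquad \gamma(K)=\frac83\quad\text{if }\omega(K)=3.
\]
Weights depending on $\omega(K)$ were introduced for Tur\'an's theorem in \cite{B22,MT23} and
were used for larger cliques in \cite{AS23,KN23}.

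\begin{thm}\label{Thm_local}
If $2\leq s<\omega(G)$, then $G$ has cycles of all lengths from $3$ to
\[
\Big\lceil\frac{s+1}{N_s(G)}\sum_K\gamma(K)\Big\rceil,
\]
where $K$ runs over the $(s+1)$-cliques of $G$.
\end{thm}

Since $\gamma(K)$ decreases as $\omega(K)$ grows, Theorem \ref{Thm_local} implies Theorem
\ref{Thm_main}.

We also find the exact threshold for each individual path and cycle. Let
\[
\tau_j(n,r)=\frac{N_{j+1}(T_r(n))}{N_j(T_r(n))},
\]
with the value $0$ when the denominator vanishes.

\begin{thm}\label{Thm_exact}
Let $1\leq s<r$. For a graph $H$, let $\lambda(H)$ be the least $\lambda\geq0$ such that
$N_{s+1}(G)\leq\lambda N_s(G)$ for every graph $G$ containing neither $H$ nor $K_{r+1}$. Then
\begin{align*}
\lambda(P_l)&=\max\big\{\tau_s(l-1,r),\ \tau_{s-1}(\lfloor\tfrac l2\rfloor-1,r-1)\big\}
&&\text{for }l\geq2,\\
\lambda(C_m)&=\max\big\{\tau_s(m-1,r),\ \tau_{s-1}(\lfloor\tfrac{m-1}2\rfloor,r-1)\big\}
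&&\text{for }m\geq3\text{ and }s\geq2.
\end{align*}
\end{thm}

Theorem \ref{Thm_NP} is the case in which $r$ is so large that forbidding $K_{r+1}$ has no
effect. The formula for paths needs only classical tools. The one for cycles is harder,
because a $C_m$-free graph may have longer cycles and arbitrarily large minimum degree. The
next section deals with this difficulty.

\section{Graphs without a cycle of a given length}

Dirac \cite{D52} proved that a 2-connected graph of order $n$ and minimum degree $\delta$ has
a cycle of length at least $\min\{n,2\delta\}$. We prove a counterpart for cycles of one
prescribed length.

\begin{thm}\label{Thm_structure}
Let $m\geq3$ and let $G$ be a $C_m$-free graph with at least one edge. Then one of the
following holds.
\begin{description}
\item[(a)] For some vertex $v$, the graph $G_v$ has a component with at most $\frac{m-1}{2}$
vertices.
\item[(b)] There is a set $W$ of at most $m-1$ vertices such that $G[W]$ has an edge and no
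triangle of $G$ has exactly two vertices in $W$.
\end{description}
\end{thm}

A graph is {\it locally connected} if every $G_v$ is connected. Ryj\'a\v{c}ek conjectured that
such a graph has cycles of all lengths between its girth and its circumference; see
\cite{BRS15} for partial results. Theorem \ref{Thm_structure} gives all lengths up to Dirac's
bound.

\begin{cor}
A connected, locally connected graph of order $n$ and minimum degree $\delta$ contains $C_m$
whenever $3\leq m\leq\min\{n,2\delta\}$.
\end{cor}
\begin{proof}
Alternative (a) fails since $\delta\geq m/2$. Suppose $W$ is as in (b). If $v\in W$ has a
neighbor in $W$, then all neighbors of $v$ lie in $W$, since $G_v$ is connected. As $G$ is
connected, $W=V(G)$, contrary to $n\geq m$.
\end{proof}

We need two classical results. Let $H$ be a graph on $h\geq3$ vertices. Ore \cite{O60} proved
that $H$ is Hamiltonian if every two nonadjacent vertices have degree sum at least $h$. The
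closure lemma of Bondy and Chv\'atal \cite{BC76} says that if nonadjacent vertices $u,v$ have
degree sum at least $h$ and $H+uv$ is Hamiltonian, then so is $H$.

\medskip
For the rest of this section, {\it $G$ is a counterexample to Theorem \ref{Thm_structure}}.
Thus every component of every $G_v$ has at least $m/2$ vertices, and hence at least two. We
write $\deg_S(v)$ for the number of neighbors of $v$ in $S$ in the graph $G$.

A vertex set is {\it small} if it has at most $m-1$ elements. A vertex $v$ of a small set $W$
is {\it saturated in $W$} if $W$ contains the vertex set of a component of $G_v$. There is
room in $W$ for only one such component, and we denote its vertex set by $D(v)$. The vertex
$v$ remains saturated, with the same $D(v)$, in every small set containing $D(v)\cup\{v\}$.

\begin{fact}\label{F_adjacent}
If $u$ and $v$ are adjacent and both are saturated in a small set $W$, then $u\in D(v)$.
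Moreover, every nonempty small set has an unsaturated vertex.
\end{fact}
\begin{proof}
Since $|D(u)|+|D(v)|\geq m>|W|$, the vertex $u$ of $G_v$ has a neighbor in $D(v)$. So
$u\in D(v)$. If all vertices of a nonempty small set $W$ were saturated, then $G[W]$ would have
an edge, and the common neighbors of the ends of any edge $uv$ of $G[W]$ would lie in
$D(v)\subseteq W$. This is (b).
\end{proof}

For a small set $W$, let $H_W$ be obtained from $G[W]$ by joining every two nonadjacent
vertices that are saturated in $W$.

\begin{fact}\label{F_closure}
If $H_W$ has a Hamilton path between distinct vertices $a$ and $b$, then so does $G[W]$.
\end{fact}
\begin{proof}
Add a new vertex adjacent only to $a$ and $b$. Two saturated vertices have degree sum at least
$m\geq|W|+1$, so the closure lemma applies to each added edge.
\end{proof}

We call $v\in W$ a {\it root of $W$} if, for every $w\in W\setminus\{v\}$, the graph $G[W]$ has
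a Hamilton path from $v$ to $w$. The point of this definition is that it passes to a new
vertex.

\begin{fact}\label{F_root}
If $v$ is a root of $W$, and $z\notin W$ is adjacent to $v$ and to another vertex $u\in W$,
then $z$ is a root of $W\cup\{z\}$.
\end{fact}
\begin{proof}
To reach $w\neq v$, use $zv$ and a Hamilton path of $G[W]$ from $v$ to $w$. To reach $v$, use
$zu$ and a Hamilton path of $G[W]$ from $u$ to $v$.
\end{proof}

A small set is {\it terminal} if all its roots are saturated in it. Suppose that $U$ is small,
$|U|\geq2$, and $v$ is an unsaturated root of $U$. Then $v$ has a neighbor in $U$, and the
component of $G_v$ containing this neighbor has an edge $uz$ with $u\in U$ and $z\notin U$. By
Fact \ref{F_root}, $z$ is a root of $U\cup\{z\}$. A Hamilton path from $z$ to $v$ closes to a
cycle of length $|U|+1$. As $G$ is $C_m$-free, $U\cup\{z\}$ is still small. By repeating this
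step we reach a terminal set
\[
U^*=U\cup\{z_1,\dots,z_h\},\qquad h\geq0,
\]
in which each $z_t$ is a root of $U\cup\{z_1,\dots,z_t\}$. We call it a {\it terminal
extension} of $U$.

The first lemma says that a root can be destroyed by saturated vertices only if they are
numerous and induce a dense graph.

\begin{lem}\label{Lem_insert}
Let a small set $W$ be the disjoint union of $X$ and $S\neq\emptyset$, where all vertices of
$S$ are saturated in $W$. Suppose that some root $x$ of $X$ is not a root of $W$. Let $q$ be
the number of vertices saturated in $X$. Then $|S|\geq2q+2$, and
$\deg_S(u)+\deg_S(v)\geq|S|$ for all distinct $u,v\in S$.
\end{lem}
\begin{proof}
For $v\in S$, let $d^*(v)$ be the number of vertices of $X$ adjacent to $v$ in $H_W$. Take
$u,v\in S$, distinct unless $|S|=1$. We first show that
\begin{equation}\label{eq_insert}
d^*(u)+d^*(v)\leq|X|+1.
\end{equation}
Suppose not. We work in $H_W$, where $S$ is a clique, and find a Hamilton path from $x$ to any
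other vertex $w$.

If $w\in X$, take a Hamilton path $p_1\cdots p_{|X|}$ of $G[X]$ from $x$ to $w$. Among the
$|X|-1$ indices $t<|X|$, at least $d^*(u)-1$ have $p_t$ adjacent to $u$, and at least
$d^*(v)-1$ have $p_{t+1}$ adjacent to $v$. Some index has both properties, and we insert $S$
between $p_t$ and $p_{t+1}$ as a path from $u$ to $v$.

If $w\in S$, we may assume by symmetry that $u\neq w$ unless $|S|=1$. Since $d^*(v)\leq|X|$, we
have $d^*(u)\geq2$, so $u$ has a neighbor $p\in X\setminus\{x\}$. We run through $X$ from $x$
to $p$, and then through $S$ from $u$ to $w$.

By Fact \ref{F_closure}, $x$ is a root of $W$. This contradiction proves \eqref{eq_insert}.

A vertex saturated in $X$ has no neighbor in $S$ in the graph $G$, by Fact \ref{F_adjacent},
but it is adjacent to all of $S$ in $H_W$. Hence $d^*(y)\geq m/2-\deg_S(y)+q$ for every
$y\in S$. As $|X|+1\leq m-|S|$, inequality \eqref{eq_insert} gives
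\[
|S|+2q\leq\deg_S(u)+\deg_S(v)\leq2|S|-2.
\]
Both assertions follow.
\end{proof}

\begin{lem}\label{Lem_extend}
Let $U$ be a small set with $q\geq1$ saturated vertices, and let
$U^*=U\cup\{z_1,\dots,z_h\}$ be a terminal extension. Then one of the following holds.
\begin{description}
\item[(i)] All roots of $U$ and all of $z_1,\dots,z_h$ are saturated in $U^*$.
\item[(ii)] We have $q\leq m/4-2$, and there is $t\geq0$ with $h-t\geq2q+2$ such that
$z_{t+1},\dots,z_h$ are saturated in $U^*$.
\end{description}
\end{lem}
\begin{proof}
If (i) fails, let $t\geq0$ be the largest index for which $X=U\cup\{z_1,\dots,z_t\}$ has a root
$x$ that is unsaturated in $U^*$. Since $U^*$ is terminal, $x$ is not a root of $U^*$, and
$t<h$. By the choice of $t$, the vertices $z_{t+1},\dots,z_h$ are saturated in $U^*$. Lemma
\ref{Lem_insert} gives $h-t\geq2q+2$. Finally, $|U|\geq m/2+1$ because $q\geq1$. So
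$h\leq m/2-2$ and $q\leq m/4-2$.
\end{proof}

The next lemma produces new roots.

\begin{lem}\label{Lem_newroot}
Let a small set $U$ be the disjoint union of $X$, $S$ and $\{z\}$, where all vertices of $S$
are saturated in $U$. Let $x$ be a root of $X$, and let $x'\in X$, with $x'\neq x$ unless
$|X|=1$. Suppose that $xa$ and $x'b$ are edges for some distinct $a,b\in S$. Suppose also that
$\deg_S(z)\geq2$ and, if $|S|\geq3$, that $z$ has a neighbor in $S\setminus\{a,b\}$. Then $z$
is a root of $U$.
\end{lem}
\begin{proof}
By Fact \ref{F_closure} we may work in $H_U$, where $S$ is a clique. Since $\deg_S(z)\geq2$,
we can start at $z$, run through $S$, and stop at any chosen vertex of $S$. If we stop at $a$
and continue to $x$, we can run through $X$ to any vertex of $X\setminus\{x\}$. If we stop at
$b$ and continue to $x'$, we can run through $X$ to $x$.

To reach $w\in S$, choose a neighbor $c\in S\setminus\{w\}$ of $z$, with
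$\{c,w\}\neq\{a,b\}$ if $|S|\geq3$. The clique $S$ has a Hamilton path from $c$ to $w$ that
uses the edge $ab$. Replace this edge by a path $ax\cdots x'b$ through all of $X$, and add the
edge $zc$.
\end{proof}

\begin{lem}\label{Lem_three}
Let $W$ be small and let $S$ be a nonempty set of vertices saturated in $W$. Then at least
three vertices of $W\setminus S$ have a neighbor in $S$.
\end{lem}
\begin{proof}
Otherwise $S$ and its neighbors in $W$ form a small set with at least one saturated vertex and
at most two unsaturated vertices. Let $U$ be a smallest set with these properties. Then
$|U|\geq m/2+1$, so $|U|\geq3$.

We show that every unsaturated vertex $z$ of $U$ is a root of $U$. If $|U|=3$, then
$U=D(v)\cup\{v\}$ for a saturated vertex $v$, so $G[U]$ is a triangle and we are done. Let
$|U|\geq4$, and choose $x\in U\setminus\{z\}$ so that all vertices of $R=U\setminus\{x,z\}$ are
saturated in $U$. Each $y\in\{x,z\}$ has at least two neighbors in $R$, for otherwise
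$U\setminus\{y\}$ contradicts the choice of $U$. If $|R|\geq3$, then $x$ and $z$ together have
at least three neighbors in $R$, for otherwise $R$ contradicts the choice of $U$. Hence $x$ has
distinct neighbors $a,b\in R$ such that, if $|R|\geq3$, then $z$ has a neighbor in
$R\setminus\{a,b\}$. Lemma \ref{Lem_newroot} with $X=\{x\}$ shows that $z$ is a root of $U$.

Now apply Lemma \ref{Lem_extend} to $U$. Since $q\geq|U|-2\geq m/2-1$, alternative (i) holds.
Then every vertex of $U^*$ is saturated in $U^*$, contrary to Fact \ref{F_adjacent}.
\end{proof}

We finish with an extremal choice and a rerouting step modeled on P\'osa's rotation
\cite{P76}.

\medskip
\noindent{\bf Proof of Theorem \ref{Thm_structure}.}
A {\it chain} is a sequence $x_1,\dots,x_j$ of distinct vertices in which each $x_t$ is a root
of $X_t=\{x_1,\dots,x_t\}$. A {\it configuration} consists of a chain $x_1,\dots,x_j$ and a
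nonempty set $Y$ disjoint from $X_j$, such that $W=X_j\cup Y$ is terminal and all vertices of
$Y$ are saturated in $W$. Configurations exist: take a terminal extension of the two ends of an
edge, and let $Y$ consist of the last vertex added. Choose a configuration with $|Y|$ as large
as possible and, subject to this, with $j$ as small as possible. By Lemma \ref{Lem_three}, at
least three vertices of the chain have a neighbor in $Y$.

\begin{claim}\label{Cl_ham}
$G[Y]$ is $K_2$ or has a Hamilton cycle.
\end{claim}
\begin{proof}
The vertex $x_j$ is unsaturated in $W$, since otherwise it could be moved to $Y$. As $W$ is
terminal, $x_j$ is not a root of $W$. By Lemma \ref{Lem_insert}, $|Y|\geq2$ and any two
vertices of $G[Y]$ have degree sum at least $|Y|$. If $|Y|=2$ they are adjacent, and otherwise
Ore's theorem applies.
\end{proof}

Let $x_p$ be the last vertex of the chain with a neighbor in $Y$. If $\deg_Y(x_p)\geq2$, put
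$z=x_p$. Otherwise let $z$ be the only neighbor of $x_p$ in $Y$. Put $S=Y\setminus\{z\}$. Then
$|S|\geq|Y|-1\geq1$. If $|S|\geq2$, then $\deg_S(z)\geq2$; this holds by definition when
$z=x_p$, and by Claim \ref{Cl_ham} when $z\in Y$.

By Lemma \ref{Lem_three}, at least two vertices of the chain other than $z$ have a neighbor in
$S$. Let $x_i$ be the last of them. Then $2\leq i<p\leq j$. Put
\[
U=X_i\cup S\cup\{z\}.
\]
This subset of $W$ contains $Y$, and it contains every vertex of $W$ with a neighbor in $S$. So
all vertices of $S$ are saturated in $U$.

\begin{claim}\label{Cl_root}
$z$ is a root of $U$.
\end{claim}
\begin{proof}
First let $S=\{v\}$, so that $Y=\{v,z\}$. The vertex $v$ is adjacent to $x_i$ and to a vertex
of $X_{i-1}$, so it is a root of $X_i\cup\{v\}$ by Fact \ref{F_root}. By Claim \ref{Cl_ham} and
Fact \ref{F_adjacent}, $z\in D(v)$. The set $D(v)\subseteq X_i\cup\{z\}$ induces a connected
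graph with at least two vertices, so $z$ has a neighbor in $X_i$. A second application of Fact
\ref{F_root} proves the claim.

Now let $|S|\geq2$. Let $A$, $B$ and $C$ be the sets of vertices of $S$ with a neighbor in
$\{x_i\}$, $X_{i-1}$ and $\{z\}$, respectively. We know that $A$ and $B$ are nonempty and that
$|C|\geq2$. If $|A\cup B|=1$, then the nonempty set $S\setminus(A\cup B)$ has at most two
neighbors in the rest of $U$, contrary to Lemma \ref{Lem_three}. So $|A\cup B|\geq2$. If
$|S|\geq3$, the same argument for $S\setminus(A\cup B\cup C)$ gives $|A\cup B\cup C|\geq3$. By
Hall's theorem, $A,B$ have distinct representatives, and so do $A,B,C$ when $|S|\geq3$. Lemma
\ref{Lem_newroot} now applies with $X=X_i$ and $x=x_i$.
\end{proof}

Let $U^*=U\cup\{z_1,\dots,z_h\}$ be a terminal extension, and apply Lemma \ref{Lem_extend}. If
(i) holds, then the chain $x_1,\dots,x_i$ and the set $U^*\setminus X_i$ form a configuration,
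by Claim \ref{Cl_root}. This is impossible, since $U^*\setminus X_i\supseteq Y$ and $i<j$. So
(ii) holds. Thus $|S|\leq m/4-2$, and there is $t\geq0$ such that $z_{t+1},\dots,z_h$ are
saturated in $U^*$ and
\begin{equation}\label{eq_bigger}
h-t\geq2|S|+2>|Y|.
\end{equation}

\begin{claim}\label{Cl_chain}
The vertices of $U$ can be ordered to form a chain.
\end{claim}
\begin{proof}
Each vertex of $S$ has at least $m/2-|S|\geq2$ neighbors in $X_i$. If $z\in Y$, then $z$ also
has a neighbor in $X_i$. Indeed, $z$ is then saturated in $W$, and $D(z)\subseteq W$ meets $S$
by Claim \ref{Cl_ham} and Fact \ref{F_adjacent}. Since $G[D(z)]$ is connected and
$|D(z)|>|S|$, some vertex of $D(z)\setminus S$ has a neighbor in $S$. This vertex lies in
$X_i$.

By Claim \ref{Cl_ham}, $G[Y]$ has a Hamilton path starting at a neighbor of $x_i$ in $S$.
Append its vertices, in order, to $x_1,\dots,x_i$. By Fact \ref{F_root} the result is a chain.
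If $z\notin Y$, append $z$ as well, using Claim \ref{Cl_root}.
\end{proof}

Append $z_1,\dots,z_t$ to the chain of Claim \ref{Cl_chain}. Together with the set
$\{z_{t+1},\dots,z_h\}$, it forms a configuration. By \eqref{eq_bigger}, this contradicts the
maximality of $|Y|$. {\hfill$\Box$}

\section{Proofs of the clique inequalities}

We split the cliques of a graph into simple families by repeated deletion, in the manner of
Kopylov's disintegration \cite{K77,L18}. For a subgraph $F$ of $G$, the {\it full family} of
$F$ consists of the cliques of $F$. For a vertex $v$ and a subgraph $F$ of $G_v$, the {\it cone
family} of $(v,F)$ consists of the sets $K\cup\{v\}$, where $K$ is a possibly empty clique of
$F$. These families have $N_j(F)$ and $N_{j-1}(F)$ members of size $j$, respectively. In both
cases we call $|V(F)|$ the {\it order} of the family.

\begin{lem}\label{Lem_partition}
\begin{description}
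\item[(i)] If $G$ is $C_m$-free, then there is a collection of full families of order at most
$m-1$ and cone families of order at most $\lfloor\frac{m-1}{2}\rfloor$ such that each clique of
$G$ of size at least two lies in exactly one of them.
\item[(ii)] If $G$ is $P_l$-free, then there is a collection of full families of order at most
$l-1$ and cone families of order at most $\lfloor\frac l2\rfloor-1$ such that each nonempty
clique of $G$ lies in exactly one of them.
\end{description}
\end{lem}
\begin{proof}
For (i), use induction on the number of edges and apply Theorem \ref{Thm_structure}. In case
(a), let $F$ be the given component of $G_v$ and delete the edges from $v$ to $F$. In case (b),
let $F=G[W]$ and delete the edges of $F$. The cliques destroyed are exactly the members of size
at least two of the cone family of $(v,F)$, or of the full family of $F$, respectively.

For (ii), use induction on the number of vertices. If some vertex $v$ has degree at most
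$\lfloor l/2\rfloor-1$, take the cone family of $(v,G_v)$ and delete $v$. Otherwise every
component of $G$ has at most $l-1$ vertices, because a connected graph of order $n$ and minimum
degree $\delta$ has a path on $\min\{n,2\delta+1\}$ vertices \cite{D52,EG59}. Then we take the
full families of the components.
\end{proof}

Each family is handled by the symmetrization method of Zykov \cite{Z49} and Motzkin and Straus
\cite{MS65}. Let $e_j$ denote the $j$th elementary symmetric polynomial, with $e_0=1$ and
$e_j=0$ for $j<0$. Newton's inequalities state that, for a nonnegative vector
$y\in\mathbb R^q$, the sequence $e_j(y)/\binom qj$, $0\leq j\leq q$, is log-concave. It has no
internal zeros. Hence the sequence $e_j(y)$ is log-concave too, and
\begin{equation}\label{eq_newton}
(j+1)e_{j+1}(y)\leq\frac{q-j}{q}\,e_1(y)e_j(y)\qquad(1\leq j<q).
\end{equation}

\begin{lem}\label{Lem_symm}
Let $F$ be a graph with at most $n$ vertices.
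\begin{description}
\item[(i)] Let $j\geq1$. Give each $(j+1)$-clique $K$ of $F$ a weight $w(K)$ such that
$w(K)\leq\frac{q}{q-j}$ whenever $K$ lies in a $q$-clique of $F$. Then
$(j+1)\sum_Kw(K)\leq nN_j(F)$.
\item[(ii)] If $F$ is $K_{r+1}$-free, $r\geq1$ and $j\geq0$, then
$N_{j+1}(F)\leq\tau_j(n,r)N_j(F)$.
\end{description}
\end{lem}
\begin{proof}
For $y\in\mathbb R^{V(F)}$ write $y^K=\prod_{v\in K}y_v$. Let $f$ be any linear combination of
the monomials $y^K$, where $K$ is a clique of $F$. If $u$ and $v$ are nonadjacent, then $f$ is
affine in $(y_u,y_v)$. So we can move the whole value of one of these coordinates to the other
without decreasing $f$. Starting from the all-ones vector $\mathbf 1$, we reach a nonnegative
integer vector $y$ whose support is a clique, with $e_1(y)\leq n$ and $f(\mathbf 1)\leq f(y)$.
Let $q$ be the size of this clique. Below, $K$ and $J$ run over the cliques of sizes $j+1$ and
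$j$.

For (i), take $f=(j+1)\sum_Kw(K)y^K-n\sum_Jy^J$. If $q\leq j$, then $f(y)\leq0$. Otherwise
\eqref{eq_newton} gives
\[
f(y)\leq\frac{(j+1)q}{q-j}\,e_{j+1}(y)-ne_j(y)\leq0.
\]

Part (ii) is trivial for $j=0$. For $j\geq1$, take $f=\sum_Ky^K-\tau_j(n,r)\sum_Jy^J$. It
suffices to show that $e_{j+1}(y)/e_j(y)\leq\tau_j(n,r)$ for every $y\in\mathbb Z_{\geq0}^r$
with $e_1(y)\leq n$ and $e_j(y)>0$.

Write $e_i(y)=y_1E_{i-1}+E_i$, where $E_i=e_i(y_2,\dots,y_r)$. The ratio is nondecreasing in
$y_1$, since $E_j^2\geq E_{j-1}E_{j+1}$. So we may assume that $e_1(y)=n$. Next fix
$a=y_1+y_2$, put $b=y_1y_2$, and now let $E_i=e_i(y_3,\dots,y_r)$. Then
$e_i(y)=bE_{i-2}+aE_{i-1}+E_i$, and the derivative of the ratio with respect to $b$ has the
sign of
\[
a(E_{j-1}^2-E_{j-2}E_j)+(E_{j-1}E_j-E_{j-2}E_{j+1})\geq0.
\]
Thus making two coordinates more nearly equal does not decrease the ratio. Its maximum is
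therefore attained at the part sizes of $T_r(n)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{Thm_local}.}
Let $m\geq3$ and suppose that $G$ is $C_m$-free. We must show that
\begin{equation}\label{eq_goal}
(s+1)\sum_K\gamma(K)\leq(m-1)N_s(G).
\end{equation}
It suffices to prove the corresponding inequality within each family of Lemma
\ref{Lem_partition}(i). For a full family, apply Lemma \ref{Lem_symm}(i) with $j=s$, $n=m-1$
and $w=\gamma$.

For the cone family of $(v,F)$, give each $s$-clique $J$ of $F$ the weight
$w(J)=\frac{s+1}{2s}\gamma(J\cup\{v\})$. Suppose that $J$ lies in a $q$-clique of $F$, and put
$k=\omega(J\cup\{v\})\geq q+1$. Then
\[
w(J)\leq\frac34\,\gamma(J\cup\{v\})\leq\frac{k-1}{k-s}\leq\frac{q}{q-(s-1)}.
\]
The middle inequality holds because $\frac34k\leq k-1$ for $k\geq4$, and both of its sides
equal $2$ for $k=3$. Lemma \ref{Lem_symm}(i) with $j=s-1$ gives
$s\sum_Jw(J)\leq\frac{m-1}{2}N_{s-1}(F)$, that is,
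\[
(s+1)\sum_J\gamma(J\cup\{v\})\leq(m-1)N_{s-1}(F).
\]
Summing over all families yields \eqref{eq_goal}. {\hfill$\Box$}

\medskip
\noindent{\bf Proof of Theorem \ref{Thm_exact}.}
Put $(p,k)=(l-1,\lfloor l/2\rfloor-1)$ if $H=P_l$, and
$(p,k)=(m-1,\lfloor(m-1)/2\rfloor)$ if $H=C_m$. Let $G$ contain neither $H$ nor $K_{r+1}$, and
apply Lemma \ref{Lem_partition}. For a full family, Lemma \ref{Lem_symm}(ii) gives
$N_{s+1}(F)\leq\tau_s(p,r)N_s(F)$. For a cone family, $F$ is $K_r$-free, and so
$N_s(F)\leq\tau_{s-1}(k,r-1)N_{s-1}(F)$. Summing proves the upper bound on $\lambda(H)$.

The graph $T_r(p)$ has too few vertices to contain $H$, so $\lambda(H)\geq\tau_s(p,r)$. The
graph $G_n=T_{r-1}(k)\vee\overline{K_n}$ is $K_{r+1}$-free and has a vertex cover of size $k$.
Its paths have at most $2k+1$ vertices and its cycles at most $2k$, so it is $H$-free. Since
\[
N_j(G_n)=nN_{j-1}(T_{r-1}(k))+N_j(T_{r-1}(k)),
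\]
letting $n\to\infty$ gives $\lambda(H)\geq\tau_{s-1}(k,r-1)$. {\hfill$\Box$}

\section{An extension to trees}\label{Sec_trees}

For a family $\mathcal F$ of $r$-sets, let $\partial\mathcal F$ be the family of $(r-1)$-sets
contained in its members. An $r$-uniform {\it tight tree} is built from one edge by repeatedly
adding an edge that consists of a new vertex and $r-1$ vertices of an earlier edge. The
following theorem was conjectured by Kalai. Its case $r=2$ is the Erd\H{o}s--S\'os conjecture.
Both proofs are credited to GPT-6 Astra; see also \cite{RS26}.

\begin{thm}[Mubayi and Verstra\"ete \cite{MV26}]\label{Thm_MV}
Let $r\geq2$ and let $T$ be an $r$-uniform tight tree with $t\geq1$ edges. Every $T$-free
family $\mathcal F$ of $r$-sets satisfies $r|\mathcal F|\leq(t-1)|\partial\mathcal F|$.
\end{thm}

Applied to the $(s+1)$-cliques of $G$, this gives every $(s+1)$-uniform tight tree with
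$\lceil d_s(G)\rceil$ edges, and in particular the $s$th power of a path on
$\lceil d_s(G)\rceil+s$ vertices. We show that in each lower uniformity one gains a factor.

\begin{thm}\label{Thm_trees}
Let $G$ have clique number $\omega$, and let $1\leq j\leq s<\omega$. Then the family of
$(j+1)$-cliques of $G$ contains every $(j+1)$-uniform tight tree with
$\lceil\frac{\omega-j}{\omega-s}d_s(G)\rceil$ edges. In particular, $G$ contains every tree
with $\lceil\frac{\omega-1}{\omega-s}d_s(G)\rceil$ edges.
\end{thm}

This is best possible for all $j,s,\omega$. For $T_\omega(a\omega)$ the bound is $(\omega-j)a$,
and each $j$-clique lies in exactly that many $(j+1)$-cliques. So the tight tree formed by
$(\omega-j)a+1$ edges through a common $j$-set is absent.

For $1\leq j<\omega$, let $\rho_j$ be the maximum of $(j+1)|\mathcal F|/|\partial\mathcal F|$
over all nonempty families $\mathcal F$ of $(j+1)$-cliques of $G$. Then $\rho_j\geq d_j(G)$,
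and $\rho_1$ is the maximum average degree of $G$. Clique counts are known to satisfy an
analogue of Maclaurin's inequalities; see Fisher and Ryan \cite{FR92} and Nikiforov
\cite{N06}. The next result is an analogue of Newton's inequalities.

\begin{thm}\label{Thm_newton}
Every graph with clique number $\omega\geq2$ satisfies
\[
\frac{\rho_1}{\omega-1}\geq\frac{\rho_2}{\omega-2}\geq\cdots\geq\frac{\rho_{\omega-1}}{1}.
\]
\end{thm}

We use the Motzkin--Straus inequality \cite{MS65}: if $F$ has clique number at most $q$ and
$x_v\geq0$ for $v\in V(F)$, then
$2\sum_{vw\in E(F)}x_vx_w\leq(1-\frac1q)(\sum_vx_v)^2$. The weights to which we apply it come
from the convex minimization commonly used in matrix scaling.

\begin{proof}
Fix $1\leq j\leq\omega-2$ and $c>\rho_j/(j+1)$. Let $\mathcal F$ be a family of
$(j+2)$-cliques attaining $\rho_{j+1}$. Throughout, $K$ runs over $\partial\mathcal F$ and $J$
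over $\partial\partial\mathcal F$. For nonnegative vectors $u=(u_J)$, define
\[
\Phi(u)=\sum_K\log\sum_{J\subset K}e^{-u_J}+c\sum_Ju_J.
\]
For each $t\geq0$, the definition of $\rho_j$ gives
\[
\big|\{K:\min_{J\subset K}u_J>t\}\big|\leq\frac{\rho_j}{j+1}\,\big|\{J:u_J>t\}\big|.
\]
Integrating over $t$, we get $\sum_K\min_{J\subset K}u_J\leq\frac{\rho_j}{j+1}\sum_Ju_J$. Hence
$\Phi(u)\geq(c-\frac{\rho_j}{j+1})\sum_Ju_J$, and $\Phi$ attains its minimum at some $u$. Put
$y_J=e^{-u_J}$ and $\sigma_K=\sum_{J\subset K}y_J$. All partial derivatives of $\Phi$ are
nonnegative at $u$, so
\[
\ell_J:=\sum_{K\supset J}\frac{y_J}{\sigma_K}\leq c\quad\text{for every }J.
\]
Also $\sum_J\ell_J=|\partial\mathcal F|$.

Fix $J$. The vertices $v$ with $J\cup\{v\}\in\partial\mathcal F$ induce a graph of clique
number at most $\omega-j$. The Motzkin--Straus inequality gives
\[
\sum_{(v,w):\,J\cup\{v,w\}\in\mathcal F}\frac{y_J^2}{\sigma_{J\cup\{v\}}\sigma_{J\cup\{w\}}}
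\leq\Big(1-\frac1{\omega-j}\Big)c\,\ell_J,
\]
where the pairs $(v,w)$ are ordered. For $Q\in\mathcal F$, let $M_Q$ be the symmetric matrix
indexed by $Q$, with zero diagonal and with $(v,w)$-entry
$y_{Q\setminus\{v,w\}}/\sqrt{\sigma_{Q\setminus\{v\}}\sigma_{Q\setminus\{w\}}}$ for $v\neq w$.
Summing the last inequality over $J$ yields
\[
\sum_{Q\in\mathcal F}\operatorname{tr}M_Q^2\leq\Big(1-\frac1{\omega-j}\Big)c\,|\partial\mathcal F|.
\]
The vector $(\sqrt{\sigma_{Q\setminus\{v\}}})_{v\in Q}$ is an eigenvector of $M_Q$ with
eigenvalue $1$. The other $j+1$ eigenvalues are real and sum to $-1$, so
$\operatorname{tr}M_Q^2\geq1+\frac1{j+1}$. Therefore
\[
\rho_{j+1}=\frac{(j+2)|\mathcal F|}{|\partial\mathcal F|}\leq\frac{\omega-j-1}{\omega-j}\,(j+1)c.
\]
Letting $c$ tend to $\rho_j/(j+1)$ finishes the proof.
\end{proof}

\noindent{\bf Proof of Theorem \ref{Thm_trees}.}
Let $t=\lceil\frac{\omega-j}{\omega-s}d_s(G)\rceil$. By Theorem \ref{Thm_newton},
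$\rho_j\geq\frac{\omega-j}{\omega-s}\rho_s>t-1$. Apply Theorem \ref{Thm_MV} to a family of
$(j+1)$-cliques attaining $\rho_j$. {\hfill$\Box$}

\end{document}
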